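\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sbb}{{\mathbf S}}
\newcommand{\Tb}{{\mathbf T}}
\newcommand{\Kb}{{\mathbf K}}
\newcommand{\Ub}{{\mathbf U}}
\newcommand{\Ib}{{\mathbf I}}
\newcommand{\Pb}{{\mathbf P}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Xc}{{\mathcal X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Commuting Toeplitz operators]{Commuting Toeplitz operators in the Herglotz space}
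\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs of compactly supported distributions in $\R^d$, $d\ge2$, whose Toeplitz operators in the Herglotz space commute at every wave number. Either the two symbols are proportional, or both are superpositions of the equilibrium measures of one family of confocal ellipsoids. No smoothness, positivity or richness condition is imposed. This classifies the corresponding commutative algebras, which in general come from no continuous symmetry group. We also show that each of these classes of symbols is maximal at every single wave number, and we characterize the pairs of potentials whose scattering matrices commute for all energies and coupling constants.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This paper concerns the commutation of Toeplitz operators in the Herglotz space of solutions of the Helmholtz equation $\Delta u+k^2u=0$ in $\R^d$, $d\ge2$. We determine the commuting pairs, describe the commutative algebras they belong to, and draw a conclusion for scattering matrices.

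One of the first questions about any species of Toeplitz operators is when two of them commute. In the Hardy space it was answered by Brown and Halmos \cite{BH}. In the Bergman space the classical answers concern special symbols, for example harmonic \cite{AC} or monomial \cite{CR} ones. A more geometric picture appears when the commutation is required for all values of the quantization parameter. Grudsky, Quiroga-Barranco and Vasilevski \cite{GQV} considered sufficiently rich classes of smooth symbols on the disk. They proved that such a class generates a commutative algebra in every standard weighted Bergman space exactly when it is invariant under a one-parameter group of M\"obius transformations. Group invariance also produces many commutative algebras in higher dimensions, see \cite{DOQ}.

In the Herglotz space, Rozenblum and Vasilevski \cite{RV} defined the Toeplitz operator with symbol $a$ by the sesquilinear form
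\begin{equation}\label{form}
 \mathbf F_a(u,v)=\int_{\R^d}a(x)u(x)\overline{v(x)}\,dx ;
\end{equation}
a different definition, in the plane, had been used in \cite{BFPR}. Up to a constant, this operator is the Born term of the scattering matrix of the potential $a$. Two commutative algebras were found in \cite{RV}. One is generated by the forms \eqref{form} with radial symbols, and the other by translation invariant forms of a different kind. Both are again explained by a group.

We solve the commutation problem for the forms \eqref{form} with arbitrary compactly supported distributions as symbols. The wave number takes the place of the weight parameter of \cite{GQV}. The answer is expressed through \emph{homeoids}, the affine images of the uniform measure on the sphere, which are the equilibrium measures of ellipsoids. Our main result, Theorem \ref{main}, is the following.

\smallskip
\emph{Two linearly independent compactly supported symbols give commuting Toeplitz operators at all wave numbers if and only if both are superpositions of the homeoids of one family of confocal ellipsoids.}
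\smallskip

Thus a single commuting pair already forces the whole geometric structure, and nothing like the richness condition of \cite{GQV} is needed. The radial symbols are the most degenerate case. A generic confocal family has only a finite group of symmetries, so commutativity here is governed by separation of variables and not by invariance.

The sufficiency part is classical in spirit. It rests on Ivory's theorem about confocal quadrics (see \cite{IT}), and the operators used in its proof occur in the integral equations for Mathieu and ellipsoidal wave functions (see \cite{Ar}). The new part is the necessity. Its closest analogue known to us belongs to dynamics. Answering a conjecture of Tabachnikov, Glutsyuk \cite{Gl1,Gl2} proved that two nested smooth strictly convex billiards commute only if they are confocal ellipsoids. We do not use this result. The approach of \cite{GQV} is semiclassical, whereas we work in the opposite limit $k\to0$, where the regularity of the symbols plays no role.

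Section \ref{S.space} fixes the notation and reduces the problem to one about formal power series. In Section \ref{S.hom} we introduce the homeoidal symbols and show that their operators commute. The main theorem and its corollaries are stated in Section \ref{S.main}. Section \ref{S.poly} contains the core of the proof, an analysis of finite rank operators with homogeneous polynomial kernels. It shows that the leading terms of a commuting pair are radial, and that only two non-radial deformations are possible: a translation and a choice of foci. The proof is completed in Section \ref{S.proof}.

In Section \ref{S.one} we prove that each homeoidal class is maximal already at one wave number. Section \ref{S.scat} deals with scattering matrices. We do not classify the pairs which commute at an isolated wave number only (see Example \ref{Ex.points}), nor those with non-compact support.

\section{Toeplitz operators in the Herglotz spaces}\label{S.space}

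\subsection{Reduction to the sphere}
Let $\Sbb$ be the unit sphere in $\R^d$, with the invariant measure of total mass one. For $k>0$, the Herglotz space $\Hc_k$ consists of the functions
\[
 u(x)=(\Ib_k\phi)(x)=\int_\Sbb \phi(\xi)e^{ikx\cdot\xi}\,d\xi,\qquad \phi\in L_2(\Sbb),
\]
with the norm $\|u\|=\|\phi\|_{L_2(\Sbb)}$. For $k=1$ this is the space of \cite{RV}, up to a constant factor in the norm. For $a\in\Ec'(\R^d)$, the Toeplitz operator is defined by $\langle \Tb^k_au,v\rangle=(a,u\bar v)$. We put
\[
 \widehat a(p)=(a,e^{-ix\cdot p}),\qquad
 (\Kb[F]\phi)(\xi)=\int_\Sbb F(\xi-\eta)\phi(\eta)\,d\eta .
\]
Then $\Ib_k^*\Tb^k_a\Ib_k=\Kb[\widehat a(k\,\cdot)]$, and we identify $\Tb_a^k$ with this operator in $L_2(\Sbb)$. We abbreviate
\[
 [F,G]=\Kb[F]\Kb[G]-\Kb[G]\Kb[F].
\]

The dot product is extended bilinearly to $\C^d$, and $|p|^2$ denotes the polynomial $p\cdot p$. Three elementary properties will be used.
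\begin{itemize}
\item[(K1)] The map $F\mapsto\Kb[F]$ is equivariant under the group $O(d)$.
\item[(K2)] Multiplying $F$ and $G$ by $e^{ic\cdot p}$, $c\in\C^d$, multiplies the kernel of $[F,G]$ by $e^{ic\cdot(\xi-\eta)}$.
\item[(K3)] If $\Phi(\xi,\eta)$ is the kernel of $\Kb[F]\Kb[G]$, then $\Phi(-\eta,-\xi)$ is the kernel of $\Kb[G]\Kb[F]$.
\end{itemize}
The last one follows by changing the sign of the integration variable.

\subsection{Formal series}
Let $F=\sum F_n$ and $G=\sum G_n$ be formal power series in $p$, written as sums of homogeneous polynomials. We say that $F$ and $G$ \emph{commute} if
\[
 \sum_{n+n'=N}[F_n,G_{n'}]=0\qquad\text{for all }N\ge0 .
\]
By (K2), this property is preserved when both series are multiplied by $e^{ic\cdot p}$.

\begin{lemma}\label{L.entire}
Let $a,b\in\Ec'(\R^d)$. The operators $\Tb_a^k$ and $\Tb^k_b$ commute for all $k>0$ if and only if the Taylor series of $\widehat a$ and $\widehat b$ commute. Otherwise, the number of $k\in(0,R]$ at which the operators commute is finite and is $O(R)$ as $R\to\infty$.
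\end{lemma}

\begin{proof}
For fixed $\xi,\eta$, the kernel of the commutator is an entire function of $k$ of exponential type. Its $N$-th Taylor coefficient is the kernel of $\sum_{n+n'=N}[\widehat a_n,\widehat b_{n'}]$. This gives the first statement, and Jensen's formula gives the second.
\end{proof}

\section{Homeoidal Toeplitz operators}\label{S.hom}

\subsection{The symbols}
We call $(c,A)$ a \emph{focal pair} if $c\in\R^d$ and $A$ is a real symmetric matrix whose smallest eigenvalue is zero. For $\lambda\ge0$ put $M_\lambda=(A+\lambda)^{1/2}$. The ellipsoids $c+M_\lambda\Sbb$ form a confocal family, and each confocal family of ellipsoids arises from exactly one focal pair. The \emph{homeoid} $\sigma_\lambda$ is the measure given by
\[
 (\sigma_\lambda,\varphi)=\int_\Sbb\varphi(c+M_\lambda\omega)\,d\omega .
\]
For smooth $\varphi$ the right-hand side extends to a smooth even function of $\sqrt\lambda$, as one sees by reflecting $\omega$ along $\ker A$. By Whitney's theorem \cite{Wh} it is an element of $C^\infty[0,\infty)$, which depends continuously on $\varphi$.

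\begin{definition}
The class $\Xc(c,A)$ consists of the distributions
\begin{equation}\label{homeoidal}
 a=\int\sigma_\lambda\,d\nu(\lambda),\qquad\text{that is,}\quad (a,\varphi)=\bigl(\nu,(\sigma_\lambda,\varphi)\bigr),
\end{equation}
where $\nu\in\Ec'(\R)$ is supported in $[0,\infty)$. Such symbols are called \emph{homeoidal}.
\end{definition}

The class $\Xc(c,0)$ consists of the compactly supported symbols that are radial about $c$. To describe the functions in a general class, we use the coordinates $x=c+M_\lambda\omega$, $\lambda>0$, $\omega\in\Sbb$. They cover the complement of a flat solid ellipsoid, which has measure zero. Put
\[
 h(\lambda,\omega)=(A+\lambda)^{-1}\omega\cdot\omega,\qquad w(\lambda)=\det M_\lambda .
\]
The vector $\partial_\lambda x=\frac12M_\lambda^{-1}\omega$ is normal to the ellipsoid, and
\begin{equation}\label{coords}
 |\partial_\lambda x|^2=h/4,\qquad dx=C_d\,wh\,d\lambda\,d\omega .
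\end{equation}
Hence an integrable function with compact support belongs to $\Xc(c,A)$ if and only if it has the form
\begin{equation}\label{stackel}
 a=v(\lambda)/h(\lambda,\omega).
\end{equation}

\begin{example}
In the plane, these functions are $f(r_1+r_2)/(r_1r_2)$, where $r_1,r_2$ are the distances to the two foci.
\end{example}

We will also need the Fourier transform. Define the entire function $J$ by $J(|p|^2)=\int_\Sbb e^{ip\cdot\omega}d\omega$. Then
\[
 J(t)=\sum_{n\ge0}\gamma_nt^n,\qquad \gamma_n=\frac{(-1)^n\,\Gamma(d/2)}{4^n\,n!\,\Gamma(n+d/2)}\ne0,
\]
and
\begin{equation}\label{sigmahat}
 \widehat\sigma_\lambda(p)=e^{-ic\cdot p}J(Ap\cdot p+\lambda|p|^2).
\end{equation}
In particular, $\Tb^k_{\sigma_\lambda}$ is an entire function of $\lambda$.

\subsection{Commutativity}
By (K2) we may take $c=0$. Let $(\Pb\phi)(\xi)=\phi(-\xi)$ and
\[
 (\Ub_\lambda\phi)(\omega)=(\Ib_k\phi)(M_\lambda\omega)=\int_\Sbb e^{ikM_\lambda\omega\cdot\eta}\phi(\eta)\,d\eta .
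\]
Since $M_\lambda$ is symmetric, $\Ub_\lambda^*=\Pb\Ub_\lambda=\Ub_\lambda\Pb$. Therefore $\Tb^k_{\sigma_\lambda}=\Ub_\lambda^*\Ub_\lambda=\Pb\Ub_\lambda^2$. The kernel of $\Ub_\lambda\Ub_\mu$ is $J(k^2|M_\lambda\xi+M_\mu\eta|^2)$, and
\begin{equation}\label{ivory}
 |M_\lambda\xi+M_\mu\eta|^2=A\xi\cdot\xi+A\eta\cdot\eta+\lambda+\mu+2M_\lambda M_\mu\xi\cdot\eta .
\end{equation}
This is symmetric in $\lambda$ and $\mu$, which is Ivory's theorem. So the operators $\Ub_\lambda$ commute, and we obtain the following statement.

\begin{proposition}\label{P.suff}
For every focal pair and every $k>0$, the operators $\Tb^k_a$, $a\in\Xc(c,A)$, generate a commutative $C^*$-algebra.
\end{proposition}

The operators $\Ub_\lambda$ are compact and normal. Their common kernel is trivial, because $\Ib_k$ is injective. Thus $L_2(\Sbb)$ has an orthonormal basis of smooth functions $\phi$ with
\begin{equation}\label{basis}
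 \Ub_\lambda\phi=R_\phi(\lambda)\phi,\qquad R_\phi\not\equiv0,\qquad \Pb\phi=\pm\phi .
\end{equation}
In this basis the operator with symbol \eqref{homeoidal} is diagonal, with eigenvalues $(\nu,|R_\phi|^2)$. For $A=0$ this is the spectral sequence of \cite[Section 4]{RV}, up to normalization.

\subsection{Formal homeoids}
Now let $c\in\C^d$, and let $A$ be any complex symmetric matrix. Denote by $\widehat\Xc(c,A)$ the space of formal series
\begin{equation}\label{formal}
 e^{-ic\cdot p}\sum_{n\ge0}\gamma_n\,\ell\bigl((Ap\cdot p+\lambda|p|^2)^n\bigr)
 =e^{-ic\cdot p}\sum_{\alpha\ge0}\gamma_\alpha\ell(\lambda^\alpha)\Psi_\alpha(p),
\end{equation}
where $\ell$ is an arbitrary linear functional on $\C[\lambda]$ and
\begin{equation}\label{Psi}
 \Psi_\alpha(p)=\frac{|p|^{2\alpha}J^{(\alpha)}(Ap\cdot p)}{\alpha!\,\gamma_\alpha}
 =|p|^{2\alpha}\Bigl(1+\frac{(\alpha+1)\gamma_{\alpha+1}}{\gamma_\alpha}\,Ap\cdot p+\dots\Bigr).
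\end{equation}
This space does not change when a scalar is added to $A$.

\begin{lemma}\label{L.formalcomm}
Any two elements of $\widehat\Xc(c,A)$ commute.
\end{lemma}

\begin{proof}
The computation \eqref{ivory} is valid for all positive definite $A$ and all $\lambda,\mu>0$. It shows that the series $J(Ap\cdot p+\lambda|p|^2)$ and $J(Ap\cdot p+\mu|p|^2)$ commute. In each degree this is a polynomial identity in $A,\lambda,\mu$, so it holds for complex values as well. It remains to apply two functionals, in $\lambda$ and in $\mu$, and to use (K2).
\end{proof}

For genuine symbols the complex parameters give nothing new.

\begin{lemma}\label{L.real}
Suppose that $a\in\Ec'(\R^d)$, $a\ne0$, and that the Taylor series of $\widehat a$ lies in $\widehat\Xc(c,A)$. Then, after a scalar is added to $A$, the pair $(c,A)$ is focal and $a\in\Xc(c,A)$.
\end{lemma}

\begin{proof}
We use the following fact. Suppose that $f\not\equiv0$ and $g(t)=e^{i\beta t}f(t)$ are both Fourier transforms of elements of $\Ec'(\R)$. Then $\beta$ is real. Indeed, otherwise $g$ would decay exponentially along a half-axis. But $\log|g(t)|/(1+t^2)$ is integrable on $\R$ for every nonzero entire function of exponential type with polynomial growth on $\R$, see \cite[Chapter III]{Ko}.

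By \eqref{formal}, $\widehat a(-t\theta)=e^{2it\,c\cdot\theta}\,\widehat a(t\theta)$ for $\theta\in\Sbb$. The function $\widehat a(t\theta)$ is not identically zero for a dense set of $\theta$. Hence $c$ is real, and after a translation $c=0$.

Now $\widehat a(t\theta)$ is even in $t$. By the Paley--Wiener--Schwartz theorem, the function $p\mapsto\widehat a(\sqrt{p\cdot p}\;\theta)$ is the Fourier transform of a radial distribution with compact support. Let $\nu_\theta\in\Ec'(\R)$ be the image of this distribution under $x\mapsto|x|^2$. It is supported in $[0,\infty)$, and $\widehat a(t\theta)=(\nu_\theta,J(\lambda t^2))$. Comparing with \eqref{formal} and using $\gamma_n\ne0$, we get
\begin{equation}\label{shift}
 (\nu_\theta,f)=\ell\bigl(f(\lambda+A\theta\cdot\theta)\bigr)\qquad\text{for all }f\in\C[\lambda].
\end{equation}
Consequently $\widehat\nu_\theta(t)=e^{-it(A\theta\cdot\theta-A\theta'\cdot\theta')}\,\widehat\nu_{\theta'}(t)$ for $\theta,\theta'\in\Sbb$. None of these functions vanishes identically, since $\ell\ne0$. So all the differences $A\theta\cdot\theta-A\theta'\cdot\theta'$ are real.

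Adding a scalar to $A$, and shifting $\ell$ accordingly, we can make $A$ real with smallest eigenvalue zero. For a unit vector $\theta\in\ker A$, formula \eqref{shift} says that $\ell=\nu_\theta$ on polynomials. By \eqref{sigmahat}, the Fourier transforms of $a$ and of $\int\sigma_\lambda\,d\nu_\theta(\lambda)$ have the same Taylor series. Being entire, they coincide.
\end{proof}

\section{The commutation property}\label{S.main}

We now state the converse to Proposition \ref{P.suff}.

\begin{theorem}\label{main}
Let $d\ge2$, and let $a,b\in\Ec'(\R^d)$ be linearly independent complex distributions. The following conditions are equivalent.
\begin{itemize}
\item[(i)] The operators $\Tb^k_a$ and $\Tb^k_b$ commute for all $k>0$.
\item[(ii)] The set of $k>0$ at which they commute has a finite accumulation point or has infinite upper density.
\item[(iii)] There is a focal pair $(c,A)$ such that $a,b\in\Xc(c,A)$.
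\end{itemize}
\end{theorem}

\begin{example}\label{Ex.points}
Positive density would not suffice in (ii). For $y\ne0$, the operators $\Tb^k_{\delta_0}$ and $\Tb^k_{\delta_y}$ are distinct orthogonal projections of rank one. They commute exactly when $J(k^2|y|^2)=0$. These wave numbers have density $|y|/\pi$.
\end{example}

Before the proof we derive two consequences.

\begin{corollary}\label{C.alg}
Let $\mathcal V\subset\Ec'(\R^d)$ be a linear space of dimension at least two. The operators $\Tb_a^k$, $a\in\mathcal V$, generate a commutative algebra for every $k>0$ if and only if $\mathcal V\subset\Xc(c,A)$ for a focal pair $(c,A)$. This pair is determined by any nonzero element of $\mathcal V$.
\end{corollary}

\begin{proof}
By \eqref{formal} and \eqref{Psi}, a nonzero series in $\widehat\Xc(c,A)$ starts with a multiple of some $|p|^{2\alpha}$. Its term of degree $2\alpha+1$ determines $c$, and then the term of degree $2\alpha+2$ determines $A$ modulo scalars. So the classes of distinct focal pairs intersect only in zero. Now fix a nonzero $a\in\mathcal V$ and apply Theorem \ref{main} to all linearly independent pairs $a,b$ with $b\in\mathcal V$. The converse is Proposition \ref{P.suff}.
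\end{proof}

\begin{corollary}
Let $E_1,E_2$ be bounded sets of positive measure which do not coincide almost everywhere. The Toeplitz operators of their characteristic functions commute for all $k$ if and only if both sets are, up to null sets, spherically symmetric about the same point.
\end{corollary}

\begin{proof}
If $A\ne0$, then $h(\lambda,\cdot)$ is continuous and non-constant for each $\lambda$. A function \eqref{stackel} with values in $\{0,1\}$ must then vanish almost everywhere. So only $A=0$ can occur in Theorem \ref{main}(iii).
\end{proof}

\section{Homogeneous kernels}\label{S.poly}

In this section all polynomials are homogeneous and have complex coefficients. A polynomial is called \emph{radial} if it is a multiple, possibly zero, of a power of $|p|^2$.

\subsection{Monomials}
Fix orthonormal vectors $e_1,e_2$ and put
\[
 z(p)=p\cdot e_1+i\,p\cdot e_2,\qquad Z_{\alpha,m}=|p|^{2\alpha}z^m .
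\]
Here $\alpha\ge0$ and $m\ge0$ are integers. For $d=2$ we have $Z_{\alpha,m}=z^{\alpha+m}\bar z^\alpha$, and in this dimension we allow all $m\ge-\alpha$.

\begin{lemma}\label{L.mon}
If $[Z_{\alpha,m},Z_{\beta,n}]=0$, then $(\alpha,m)=(\beta,n)$ or $m=n=0$.
\end{lemma}

\begin{lemma}\label{L.lin}
Let $0\le\alpha<\beta$, $l\ge1$ and $j\ge-\alpha$ be integers. The operators
\[
 C_1=[Z_{\alpha+j,l},Z_{\beta,0}],\qquad C_2=[Z_{\beta+j,l},Z_{\alpha,0}]
\]
are linearly independent, except possibly when $j=0$ and $l\le2$.
\end{lemma}

We prove the two lemmas together, first for $d\ge3$ and then for $d=2$. In both cases we use the observation that, for $\alpha<\beta$,
\begin{equation}\label{minmin}
 \min(\alpha+j,\beta)=\min(\beta+j,\alpha)\quad\text{only if}\quad j=0 .
\end{equation}
Binomial coefficients are zero outside their usual range.

\begin{proof}[Proof for $d\ge3$]
Consider the functions $x=z(\xi)$, $y=z(\eta)$, $t=\xi\cdot\eta$ on $\Sbb\times\Sbb$. They are algebraically independent. Indeed, restrict $\xi,\eta$ to the unit sphere of a three-dimensional subspace containing $e_1,e_2$. On an open part of the product, $x$ and $y$ are complex coordinates and $\partial t/\partial\bar x\ne0$. Applying $\partial/\partial\bar x$ to a polynomial relation lowers its degree in $t$. This leads to a nontrivial relation between $x$ and $y$ alone, which is impossible.

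The kernel of $\Kb[Z_{\beta,0}]$ is $(2-2t)^\beta$. By the Funk--Hecke and Rodrigues formulas \cite[Chapter 2]{AH}, this operator multiplies the spherical harmonics of degree $u$ by
\[
 r_\beta(u)=\kappa_\beta(-1)^u\binom{2\beta+d-2}{\beta-u},\qquad \kappa_\beta>0 .
\]
Take $f(\omega)=(\xi\cdot\omega)^vz(\omega)^u$. On the sphere, the top harmonic component of $f$ is $f$ plus a linear combination of $\Delta f,\Delta^2f,\dots$. The other components are linear combinations of $\Delta f,\Delta^2f,\dots$ alone. Moreover,
\[
 \Delta f=v(v-1)(\xi\cdot\omega)^{v-2}z(\omega)^u+2vu\,x\,(\xi\cdot\omega)^{v-1}z(\omega)^{u-1}.
\]
Hence $(\Kb[Z_{\beta,0}]f)(\eta)$ equals $r_\beta(v+u)t^vy^u$ plus a polynomial in $x,y,t$ of lower degree in $t$.

Let $\alpha\le\beta$, and put $D=\beta-\alpha$, $M=2\beta+n+d-2$. Note that $D<M/2$. The kernel of $\Kb[Z_{\alpha,m}]\Kb[Z_{\beta,n}]$ is
\[
 \int_\Sbb(2-2\xi\cdot\omega)^\alpha(x-z(\omega))^m(z(\omega)-y)^n(2-2\omega\cdot\eta)^\beta\,d\omega .
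\]
By the above, it is a polynomial in $x,y,t$ of degree at most $\alpha$ in $t$. Its coefficient of $t^\alpha$ is
\[
 (-2)^\alpha\sum_{s,u}\binom ms\binom nu(-1)^{s+n-u}\,r_\beta(\alpha+s+u)\,x^{m-s}y^{n+s}.
\]
By Vandermonde's identity this equals $(-1)^n2^\alpha\kappa_\beta\,\pi(x,y)$, where
\begin{equation}\label{pi}
 \pi(x,y)=\sum_{s=0}^{\min(m,D)}\binom ms\binom M{D-s}x^{m-s}y^{n+s}.
\end{equation}
By (K3), the coefficient of $t^\alpha$ in the kernel of $[Z_{\alpha,m},Z_{\beta,n}]$ is a nonzero constant times
\begin{equation}\label{top}
 \pi(x,y)-(-1)^{m+n}\pi(y,x).
\end{equation}

Suppose that \eqref{top} vanishes. All terms in \eqref{pi} have positive coefficients. The degrees of $\pi$ in $x$ and in $y$ must agree, and so must its first and last coefficients. With $s_0=\min(m,D)$, this means
\[
 m=n+s_0,\qquad \binom MD=\binom m{s_0}\binom M{D-s_0}.
\]
If $m\le D$, then $n=0$ and $\binom MD=\binom M{D-m}$. Since $D<M/2$, we get $m=0$. If $m>D$, then $m=n+D$ and $\binom MD=\binom mD$. Here $M-m=\alpha+\beta+d-2>0$, so $D=0$ and $m=n$. This proves Lemma \ref{L.mon}. It also shows that in all the other cases the kernel of $[Z_{\alpha,m},Z_{\beta,n}]$ has degree exactly $\min(\alpha,\beta)$ in $t$.

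If $C_1$ and $C_2$ in Lemma \ref{L.lin} are dependent, their kernels have the same degree in $t$. So $j=0$ by \eqref{minmin}. For $C_2$, formula \eqref{pi} applies with $m=0$, $n=l$, and \eqref{top} contains only $x^l$ and $y^l$. For $C_1$ it applies with $m=l$, $n=0$, and the coefficient of $x^{l-1}y$ in \eqref{top} is
\[
 l\left(\binom M{D-1}-(-1)^l\binom M{D-l+1}\right).
\]
Since $1\le D<M/2$, this is nonzero for $l\ge3$. Lemma \ref{L.lin} follows.
\end{proof}

\begin{proof}[Proof for $d=2$]
Put $N=2\alpha+m$. With $x=z(\xi)$ and $y=z(\eta)$ on the unit circle, the kernel of $\Kb[Z_{\alpha,m}]$ is $(-1)^\alpha(x-y)^N(xy)^{-\alpha}$. Hence
\begin{equation}\label{shift2}
 \Kb[Z_{\alpha,m}]z^s=(-1)^s\binom N{\alpha-s}z^{s+m},\qquad s\in\Z .
\end{equation}

Let $N'=2\beta+n$ and $q=\alpha+\beta$. Interchanging the monomials, and $z$ with $\bar z$, if necessary, we may assume that $N\le N'$ and $m+n\ge0$. Then $q\le N'$. We may also assume that $N'>0$. Put
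\[
 H(u)=\binom Nu\binom{N'}{q-u}.
\]
This sequence is positive exactly for $0\le u\le\min(N,q)$. By Vandermonde's identity its center of mass is $qN/(N+N')$.

If the monomials commute, \eqref{shift2} gives $H(\alpha-n-s)=H(\alpha+m+s)$ for all $s$. So $H$ is symmetric about $(N-n)/2$, and
\begin{equation}\label{hyper}
 \min(N,q)=N-n=\frac{2qN}{N+N'}.
\end{equation}
Since $2q=N+N'-m-n$, the second equality reads $mN=nN'$. If $q\ge N$, then $n=0$ and $mN=0$, whence $m=0$ because $|m|\le N$. If $0<q<N$, then \eqref{hyper} gives $N=N'$. If $q=0$, then $N=n=N'$. In the last two cases $m=n$ and $\alpha=\beta$. This proves Lemma \ref{L.mon}.

Next, for any $\alpha,\beta\ge0$ and $l\ge1$,
\[
 [Z_{\alpha,l},Z_{\beta,0}]z^s=\binom{2\alpha+l}{\alpha-s}B_\beta(s)\,z^{s+l},\qquad
 B_\beta(s)=\binom{2\beta}{\beta-s}-(-1)^l\binom{2\beta}{\beta-s-l}.
\]
The largest $s$ for which this is nonzero equals $\min(\alpha,\beta)$. So, by \eqref{minmin}, the dependence of $C_1$ and $C_2$ forces $j=0$. It then implies that the two sequences
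\[
 \rho_\alpha(s)=B_\alpha(s)\Big/\binom{2\alpha+l}{\alpha-s},\qquad
 \rho_\beta(s)=B_\beta(s)\Big/\binom{2\beta+l}{\beta-s}
\]
are proportional for $-\alpha-l\le s\le\alpha$.

Put $g(s)=\prod_{u=1}^l(s+u-\frac12)$ and $\tau=\beta+\frac12$. Cancelling the factorials, we find
\[
 \frac{(2\beta+l)!}{(2\beta)!}\,\rho_\beta(s)=g(s+\tau)-g(s-\tau)
 =2\tau\Bigl(g'(s)+\frac{\tau^2}6g'''(s)+\dots\Bigr),
\]
and similarly for $\rho_\alpha$. These polynomials have degree $l-1$ and are proportional at more than $l$ points, hence identically. For $l\ge3$ we have $g'''\ne0$, and the nonzero derivatives of $g$ are linearly independent. Comparing the coefficients of $g'$ and $g'''$ gives $\alpha=\beta$, a contradiction.
\end{proof}

\subsection{General polynomials}
We pass from monomials to arbitrary polynomials by means of the rotations in the plane of $e_1,e_2$. A polynomial has \emph{weight} $m$ if it transforms under these rotations like $z^m$. Every polynomial is a sum of components of definite weight. By (K1), weights add under the bracket $[\cdot,\cdot]$, so a linear relation between brackets holds separately in each weight. In particular, if $[P,Q]=0$, then the components of highest weight of $P$ and $Q$ commute.

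A polynomial $P_0$ of degree $m$ has no weights above $m$. Its component of weight $m$ is
\begin{equation}\label{highest}
 P_0(\zeta)z^m,\qquad \zeta=(e_1-ie_2)/2 .
\end{equation}
Every nonzero vector of the cone $\mathcal N=\{\zeta\in\C^d:\zeta\cdot\zeta=0\}$ is a multiple of such a $\zeta$ for a suitable choice of $e_1,e_2$. A polynomial vanishes on $\mathcal N$ if and only if it is divisible by $|p|^2$. In particular, no nonzero harmonic polynomial vanishes on $\mathcal N$.

\begin{proposition}\label{P.lead}
Let $P,Q$ be linearly independent homogeneous polynomials with $[P,Q]=0$. Then both are radial.
\end{proposition}

\begin{proof}
Let $d=2$. The components of highest weight are multiples of monomials $Z_{\alpha,m}$ and $Z_{\beta,n}$. If $P$ and $Q$ had the same degree, we could make these monomials distinct by subtracting a multiple of $P$ from $Q$. But distinct monomials of the same degree do not commute, by Lemma \ref{L.mon}. So the degrees differ, and the lemma gives $m=n=0$. Interchanging $z$ and $\bar z$, we see that the lowest weights are zero too. Thus $P$ and $Q$ are radial.

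Let $d\ge3$, so that $\mathcal N$ is irreducible. Write $P=|p|^{2\alpha}P_0$ and $Q=|p|^{2\beta}Q_0$, where $P_0,Q_0$ have degrees $m,n$ and are not divisible by $|p|^2$. Choose $e_1,e_2$ with $P_0(\zeta)Q_0(\zeta)\ne0$. By \eqref{highest} and Lemma \ref{L.mon}, either $m=n=0$, and we are done, or $(\alpha,m)=(\beta,n)$. It remains to exclude the second case.

For $\zeta\in\mathcal N$, the harmonic $f^s_\zeta(\xi)=(\zeta\cdot\xi)^s$ annihilates the polynomials of degree less than $s$. For a homogeneous polynomial $H$ of degree $s$ one has $\int_\Sbb f_\zeta^sH=b_sH(\zeta)$, with $b_s>0$. Applying this in each of the three variables, we obtain, for $\zeta,\zeta'\in\mathcal N$,
\[
 \int_\Sbb f^{\alpha+m}_{\zeta'}\;\Kb[P]\Kb[Q]f^{\alpha+m}_\zeta
 =(-1)^m4^\alpha b_{\alpha+m}^2b_\alpha\,P_0(\zeta')Q_0(\zeta)(\zeta\cdot\zeta')^\alpha .
\]
Commutation and the irreducibility of $\mathcal N$ now give $P_0(\zeta')Q_0(\zeta)=Q_0(\zeta')P_0(\zeta)$. So $Q_0-CP_0$ vanishes on $\mathcal N$ for some constant $C$. The nonzero polynomial $Q-CP$ commutes with $P$ and has the same degree, but it is divisible by $|p|^{2\alpha+2}$. Neither alternative of the preceding paragraph is possible for the pair $P$, $Q-CP$. This is a contradiction.
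\end{proof}

\begin{proposition}\label{P.lin}
Let $0\le\alpha<\beta$ and $r\ge1$. Let $P,Q$ be homogeneous polynomials of degrees $2\alpha+r$ and $2\beta+r$, possibly zero, such that
\begin{equation}\label{linearized}
 [P,|p|^{2\beta}]+[|p|^{2\alpha},Q]=0 .
\end{equation}
Then:
\begin{itemize}
\item[(a)] if $r\le2$, then $P$ is divisible by $|p|^{2\alpha}$;
\item[(b)] if $r\ge3$, then $P$ is radial;
\item[(c)] if $P$ is radial, then so is $Q$.
\end{itemize}
\end{proposition}

\begin{proof}
Expand $P=\sum_l|p|^{2\alpha+r-l}h_l$ and $Q=\sum_l|p|^{2\beta+r-l}g_l$, where $h_l,g_l$ are harmonic of degree $l\equiv r\pmod 2$. The spaces of harmonics of distinct degrees are inequivalent irreducible representations of $O(d)$. By (K1), equation \eqref{linearized} therefore holds for each $l$ separately.

Fix $l$ with $1\le l\le2\beta+r$ and put $j=(r-l)/2$. Taking the component of weight $l$, we get
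\[
 h_l(\zeta)\,[Z_{\alpha+j,l},Z_{\beta,0}]=g_l(\zeta)\,[Z_{\beta+j,l},Z_{\alpha,0}]
\]
for every choice of $e_1,e_2$. If $\alpha+j<0$, then $h_l=0$ and the left-hand side is absent. The bracket on the right is nonzero by Lemma \ref{L.mon}. So $h_l=0$ implies $g_l=0$, which is (c). By Lemma \ref{L.lin}, $h_l=0$ unless $l=r\le2$. This gives (a) and (b).
\end{proof}

\section{Proof of the main theorem}\label{S.proof}

We first solve the problem for formal series.

\begin{theorem}\label{T.formal}
Let $F,G$ be linearly independent commuting formal series. Then $F,G\in\widehat\Xc(c,A)$ for some $c\in\C^d$ and some complex symmetric matrix $A$.
\end{theorem}

\begin{proof}
We are free to change the basis in the span of $F$ and $G$. If their lowest terms are proportional, we subtract a multiple of $F$ from $G$. So we may assume that the lowest terms are linearly independent. They commute, and by Proposition \ref{P.lead} we can normalize the series so that
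\[
 F=|p|^{2\alpha}+F_{2\alpha+1}+\dots,\qquad G=|p|^{2\beta}+G_{2\beta+1}+\dots,\qquad \alpha<\beta .
\]

\emph{The center.} In degree $2\alpha+2\beta+1$, the commutation relation is \eqref{linearized} with $P=F_{2\alpha+1}$ and $Q=G_{2\beta+1}$. By Proposition \ref{P.lin}(a), $F_{2\alpha+1}=-i(c\cdot p)|p|^{2\alpha}$ for some $c\in\C^d$. We multiply both series by $e^{ic\cdot p}$. Now $F_{2\alpha+1}=0$. By Proposition \ref{P.lin}(c), the polynomial $G_{2\beta+1}$ is radial. Having odd degree, it is zero.

\emph{The foci.} In the next degree, the relation is \eqref{linearized} with $P=F_{2\alpha+2}$ and $Q=G_{2\beta+2}$. So $F_{2\alpha+2}$ is $|p|^{2\alpha}$ times a quadratic form. By \eqref{Psi}, there is a matrix $A$ for which $F$ and $\Psi_\alpha$ agree through degree $2\alpha+2$. We fix this $A$.

\emph{The higher terms.} We construct $F^{(r)},G^{(r)}\in\widehat\Xc(0,A)$, $r\ge2$, such that $F-F^{(r)}$ has no terms of degree below $2\alpha+r$, and $G-G^{(r)}$ has none below $2\beta+r$. We start with $F^{(2)}=\Psi_\alpha$ and $G^{(2)}=\Psi_\beta$.

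Given $F^{(r)}$ and $G^{(r)}$, let $P$ and $Q$ be the terms of the two differences of degrees $2\alpha+r$ and $2\beta+r$. The series $F^{(r)}$ and $G^{(r)}$ commute by Lemma \ref{L.formalcomm}. Subtracting their commutation relation in degree $2\alpha+2\beta+r$ from that of $F$ and $G$, we obtain \eqref{linearized}.

For $r=2$ we have $P=0$ by the choice of $A$. For $r\ge3$ the polynomial $P$ is radial by Proposition \ref{P.lin}(b). In both cases $Q$ is radial as well. If $r$ is odd, then $P=Q=0$ and no correction is needed. If $r$ is even, we add suitable multiples of $\Psi_{\alpha+r/2}$ to $F^{(r)}$ and of $\Psi_{\beta+r/2}$ to $G^{(r)}$. This defines $F^{(r+1)}$ and $G^{(r+1)}$.

In the limit, $F$ and $G$ are represented as series in the $\Psi_n$, so they lie in $\widehat\Xc(0,A)$. Multiplying back by $e^{-ic\cdot p}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
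Conditions (i) and (ii) are equivalent by Lemma \ref{L.entire}, and (iii) implies (i) by Proposition \ref{P.suff}. Assume (i). The Taylor series of the entire functions $\widehat a$ and $\widehat b$ are linearly independent, and they commute by Lemma \ref{L.entire}. By Theorem \ref{T.formal} they lie in one space $\widehat\Xc(c,A)$. There is at most one scalar whose addition to $A$ makes the pair focal. So Lemma \ref{L.real}, applied to $a$ and to $b$, gives (iii).
\end{proof}

\section{A fixed wave number}\label{S.one}

Example \ref{Ex.points} shows that two operators may commute at one wave number by accident. No such accident can enlarge a homeoidal class. We take $c=0$ and introduce the operator
\[
 L=-\Delta_\Sbb+k^2A\xi\cdot\xi
\]
on the sphere. It is the Hamiltonian of the quantum Neumann system, see \cite{BT}. For $d=2$ it is the Mathieu operator.

\begin{theorem}\label{T.one}
Fix $k>0$ and a focal pair $(0,A)$. For $b\in\Ec'(\R^d)$ the following conditions are equivalent.
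\begin{itemize}
\item[(i)] $\Tb^k_b$ commutes with $\Tb^k_{\sigma_\lambda}$ for all $\lambda>0$.
\item[(ii)] $\Tb^k_b$ commutes with $L$ on $C^\infty(\Sbb)$.
\item[(iii)] $b\in\Xc(0,A)$.
\end{itemize}
\end{theorem}

\begin{proof}
After a dilation, $k=1$, and we omit it from the notation. Proposition \ref{P.suff} shows that (iii) implies (i).

Assume (i). By analyticity, the commutation extends to $\lambda=-\tau^2$, and we let $\tau\to+\infty$. Denote the corresponding operator by $\Tb(\tau)$. The kernel of $\Tb(\tau)\Pb$ is $J(Ap\cdot p-\tau^2|p|^2)$, where $p=\xi+\eta$. As $s\to+\infty$, the function $J(-s^2)$ is asymptotic to $Cs^{(1-d)/2}e^s$, and its logarithmic derivative is $1+O(1/s)$. Hence, for $|p|\ge1$, the kernel equals
\[
 J(-\tau^2|p|^2)\Bigl(1-\frac{Ap\cdot p}{2\tau|p|}+O(\tau^{-2})\Bigr).
\]
The contribution of the region $|p|<1$ is exponentially smaller.

Let $\vartheta$ be the angle between $\xi$ and $\eta$, so that $|p|=2-\vartheta^2/4+O(\vartheta^4)$. Put $n(\tau)=\int_\Sbb J(-\tau^2|p|^2)\,d\eta$. The probability density $J(-\tau^2|p|^2)/n(\tau)$ depends only on $\vartheta$. By Laplace's method, the mean of $\vartheta^2$ with respect to it is $2(d-1)\tau^{-1}+o(\tau^{-1})$, and the mean of $\vartheta^4$ is $O(\tau^{-2})$. The average of a smooth function $\phi$ over the points at distance $\vartheta$ from $\xi$ is
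\[
 \phi(\xi)+\frac{\vartheta^2}{2(d-1)}\Delta_\Sbb\phi(\xi)+O(\vartheta^4).
\]
Since $p=2\xi+O(\vartheta)$, it follows that
\[
 n(\tau)^{-1}\Tb(\tau)\Pb\phi=\phi-\tau^{-1}L\phi+o(\tau^{-1})
\]
uniformly on $\Sbb$. The operator $\Tb_b$ is bounded and has smooth range. So the first term shows that it commutes with $\Pb$, and then the second term gives (ii).

Assume (ii), and let $F=\widehat b$. On the sphere, $\Delta_\Sbb f=\Delta f-f''\xi\cdot\xi-(d-1)\xi\cdot\nabla f$, where $f''$ is the Hessian. Writing now $p=\xi-\eta$, we find that the kernel of $L\Kb[F]-\Kb[F]L$ is
\[
 (L_\xi-L_\eta)F(\xi-\eta)=(\xi+\eta)\cdot\bigl(F''p+(d-1)\nabla F+F\,Ap\bigr).
\]
For a fixed $p$ with $0<|p|<2$, the vectors $\xi+\eta$ span $p^\perp$. Thus (ii) is equivalent to
\begin{equation}\label{BD}
 p\wedge\bigl(F''p+(d-1)\nabla F+F\,Ap\bigr)=0 .
\end{equation}
This is the Fourier transform of the classical Bertrand--Darboux equations for separable potentials.

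The lowest term $F_N$ of any formal solution of \eqref{BD} satisfies $(N+d-2)\,p\wedge\nabla F_N=0$, so it is radial. The homeoids satisfy (i), hence \eqref{BD}. Differentiating in $\lambda$, we see that all the $\Psi_\alpha$ satisfy \eqref{BD} too. We can therefore remove the terms of $F$ one after another by subtracting multiples of the $\Psi_\alpha$. So the Taylor series of $F$ lies in $\widehat\Xc(0,A)$, and Lemma \ref{L.real} gives (iii).
\end{proof}

\section{Scattering matrices}\label{S.scat}

For a real bounded potential $V$ with compact support, let $S_V(k)$ be the scattering matrix of $-\Delta+V$ at the energy $k^2$. It is a unitary operator in $L_2(\Sbb)$. We use three standard consequences of the stationary theory, see \cite{Ya}.
\begin{itemize}
\item[(S1)] As $g\to0$, $S_{gV}(k)=I-igC\,\Tb^k_V+O(g^2)$ in norm, with $C=C(k,d)>0$.
\item[(S2)] Suppose that a solution of $(-\Delta+V)u=k^2u$ in $\R^d$ satisfies
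\[
 u(r\theta)=r^{(1-d)/2}\bigl(e^{ikr}\phi_+(\theta)+e^{-ikr}\phi_-(\theta)+o(1)\bigr),\qquad r\to\infty,
\]
uniformly in $\theta$, with smooth $\phi_\pm$. Then $\phi_+=\varepsilon S_V(k)\Pb\phi_-$, where $\varepsilon$ is a constant of modulus one.
\item[(S3)] If $V_n\to V$ almost everywhere, with uniformly bounded values and supports, then $S_{V_n}(k)\to S_V(k)$ in norm.
\end{itemize}

\begin{theorem}
Let $V,W$ be linearly independent real bounded potentials with compact support in $\R^d$, $d\ge2$. The matrices $S_{gV}(k)$ and $S_{gW}(k)$ commute for all $k>0$ and all $g\in\R$ if and only if $V,W\in\Xc(c,A)$ for some focal pair.
\end{theorem}

\begin{proof}
If the scattering matrices commute, we divide their commutator by $g^2$ and let $g\to0$. By (S1), $\Tb_V^k$ and $\Tb_W^k$ commute, and Theorem \ref{main} applies.

For the converse we may take $c=0$. It suffices to show that each function $\phi$ of the basis \eqref{basis} is an eigenfunction of $S_V(k)$, for every real bounded $V\in\Xc(0,A)$. Write $V=v(\lambda)/h$, as in \eqref{stackel}. By (S3) we may assume that $v$ vanishes near $\lambda=0$.

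According to \eqref{coords},
\[
 \Delta=h^{-1}(\Lc+H_\lambda),\qquad \Lc=4w^{-1}\partial_\lambda w\,\partial_\lambda .
\]
Here $H_\lambda$ is a differential operator in $\omega$ whose coefficients are $O(\lambda^{-2})$ as $\lambda\to\infty$. The function $\Ib_k\phi=R_\phi(\lambda)\phi(\omega)$ solves the Helmholtz equation. Therefore
\[
 (H_\lambda+k^2h)\phi=E(\lambda)\phi
\]
with a scalar function $E(\lambda)=k^2\lambda^{-1}+O(\lambda^{-2})$. This holds first where $R_\phi\ne0$, and then for all $\lambda>0$ by continuity, since $R_\phi$ is analytic.

Let $R$ be the solution of $\Lc R+ER=vR$ that coincides with $R_\phi$ near zero. The function $u=R(\lambda)\phi(\omega)$ equals $\Ib_k\phi$ near the flat ellipsoid, so it solves $(-\Delta+V)u=k^2u$ in all of $\R^d$. In the variable $r=\sqrt\lambda$, the equation for $R$ reads
\[
 R''+\Bigl(\frac{d-1}r+O(r^{-3})\Bigr)R'+\bigl(k^2+O(r^{-2})\bigr)R=0,\qquad r\to\infty .
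\]
Hence $R=r^{(1-d)/2}(b_+e^{ikr}+b_-e^{-ikr}+o(1))$, with $(b_+,b_-)\ne(0,0)$. Since $|x|=r+O(r^{-1})$ and $x/|x|=\omega+O(r^{-2})$, property (S2) gives $b_+\phi=\pm\varepsilon b_-S_V(k)\phi$. Thus $b_-\ne0$, and $\phi$ is an eigenfunction of $S_V(k)$.
\end{proof}

\begin{remark}
For the necessity it is enough to have commutation along a sequence of nonzero coupling constants tending to zero. Our argument does not decide whether a single coupling constant suffices.
\end{remark}

\end{document}
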